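\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ds}{\nabla^{\mathrm{sym}}}

\begin{document}
\title[Isometric Embeddings into Hyperbolic Space]{Isometric Embeddings into Hyperbolic Space: the General Conformally Compact Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which conformally compact manifolds are isometric to submanifolds of a hyperbolic space that are smooth up to the sphere at infinity and transverse to it. The criterion is that an explicit function on the boundary be a sum of squares. This extends two theorems of Usula, and the proof lowers the known bound on the ambient dimension in the asymptotically hyperbolic case. We also solve the problem for embeddings of class $C^{1,\alpha}$ up to the boundary. In particular, sectional curvature at infinity at least $-1$ always suffices for $\alpha=1/2$, and this exponent is optimal.
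\end{abstract}
\maketitle

\section{Introduction}

By the Nash Embedding Theorem \cite{N2}, there is a least integer $\mathrm N_m$ such that all closed Riemannian $m$-manifolds embed isometrically into $\R^{\mathrm N_m}$. To our knowledge, the best bound for general $m$ is that of G\"unther \cite{G2,G3}:
\[
\mathrm N_m\le q_m:=\max\left\{\tfrac12m(m+5),\ \tfrac12m(m+3)+5\right\}.
\]

This paper concerns the analogous problem for \emph{conformally compact} manifolds $(M^m,g)$. Here $M$ is compact with boundary, and $g$ is a metric on the interior such that $r^2g$ is a smooth metric on $M$, where $r$ is a boundary defining function. The target is the compactified hyperbolic space $\HH^{N+1}$, and one asks for a \emph{p-embedding}: an embedding which meets the sphere at infinity exactly along $\partial M$, and does so transversely.

The problem was introduced by Usula. Let $\kappa\in C^\infty(\partial M)$ be the sectional curvature at infinity of $g$. In \cite{U1} he proved that $\kappa\ge-1$ is necessary for an isometric p-embedding, and that $\kappa>-1$ is sufficient. In \cite{U2} he proved that, when $\kappa\equiv-1$, an embedding exists exactly when $g$ is asymptotically Poincar\'e--Einstein to second order, and that one can then take $N=\mathrm N_{m+1}$. In terms of the set
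\[
Z=\{\kappa=-1\}\subset\partial M,
\]
these theorems treat $Z=\emptyset$ and $Z=\partial M$. The general question is stated in \S4 of \cite{U2}, and our main result answers it. The answer involves a symmetric $2$-tensor $B$ on $\partial M$, which is a multiple of the second fundamental form of the boundary in a suitable compactification, and an integer $k(g)\ge0$ which counts squares. Both are defined in \S\ref{sec:cc}.

\begin{thmA}
For a conformally compact manifold $(M^m,g)$ with $m\ge2$, the following are equivalent:
\begin{enumerate}
\item $(M,g)$ has a smooth isometric p-embedding into $\HH^{N+1}$ for some $N\ge m$;
\item for some constant $c>0$, the function $1+\kappa-c|B|^2$ is a finite sum of squares of smooth functions on $\partial M$.
\end{enumerate}
In this case the least possible $N$ satisfies
\[
k(g)\le N\le k(g)+q_m+4m^2,
\]
and the term $4m^2$ can be dropped if $B\equiv0$. In particular, if $g$ is asymptotically Poincar\'e--Einstein to second order, one can take $N=q_m$.
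\end{thmA}

Combining \cite{U2} with G\"unther's bound gives $N=q_{m+1}$, which exceeds $q_m$ by at least $m+2$. For general metrics and $m\ge4$, there is no bound on $N$ in terms of $m$ alone (Corollary \ref{cor:ex}).

The obstructions in Theorem A concern regularity at infinity. Our second result determines the regularity at which they appear.

\begin{thmB}
For a conformally compact manifold $(M^m,g)$ with $m\ge2$, and for $\frac12\le\alpha\le1$, the following are equivalent:
\begin{enumerate}
\item $(M,g)$ has an isometric p-embedding of class $C^{1,\alpha}(M)$ into some $\HH^{N+1}$;
\item it has one which is moreover smooth on $M\setminus Z$, and hence in the interior;
\item $\kappa\ge-1$ and, if $\alpha>\frac12$, $|B|\le C(1+\kappa)^{1-\frac1{2\alpha}}$ for some constant $C$.
\end{enumerate}
\end{thmB}

Thus \emph{every} asymptotically hyperbolic manifold has an isometric p-embedding which is smooth in the interior and $C^{1,1/2}$ up to the boundary. If it has one of class $C^{1,\alpha}$ with $\alpha>1/2$, then it also has a smooth one. We do not determine the optimal dimension; in particular, we do not know whether $q_m$ can be replaced by $\mathrm N_m$. We also do not treat the classes strictly between $C^{1,1}$ and $C^\infty$.

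As in \cite{U1,U2}, we choose a boundary defining function $x$ and induce the degenerate tensor $x^2g-dx^2$ by a map to Euclidean space. The form of $x$, and the use of $r^2$ as a coordinate, come from those papers. For Theorem A, we remove $1+\kappa$ and $B$ by explicit maps, built from the squares and from Nash's spirals \cite{N1}. The remaining tensor degenerates along all of $\partial M$. We induce it by adapting G\"unther's method to maps with a cusp along the boundary, which avoids the auxiliary $(m+1)$-manifold of \cite{U2}. For Theorem B, we mollify a curve with a snowflake tangent to obtain a short map, and fill in the rest on a Whitney covering.

The exponent $1/2$ was found to be critical for other isometric embedding problems by De Lellis--Inauen \cite{DI} and Cao--Inauen \cite{CI}, whose constructions cover $\alpha<1/2$. The quadratic effect of mollification on the induced metric is familiar from \cite{CDS}.

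\section{Conformally compact geometry}\label{sec:cc}

Let $r$ be a boundary defining function and $\bar g=r^2g$. The flow of $\nabla r/|\nabla r|^2$, computed with $\bar g$, gives a collar in which
\begin{equation}\label{eq:normal}
g=\frac{W\,dr^2+h(r)}{r^2},\qquad W=\left|\frac{dr}r\right|_g^{-2},
\end{equation}
where $h(r)$ is a smooth family of metrics on $\partial M$. The \emph{sectional curvature at infinity} is $\kappa=-1/W|_{\partial M}$. We put
\[
h_0=h(0),\qquad f=W|_{\partial M}-1=\frac{1+\kappa}{-\kappa}.
\]

\begin{defn}
We call $r$ \emph{balanced} if $W=1+f+O(r^2)$. For a balanced $r$, we set $B=h'(0)$.
\end{defn}

Replacing $r$ by $e^\varphi r$ multiplies $W$ by $1-2r\partial_r\varphi+O(r^2)$, and preserves the direction of $\partial_r$ along $\partial M$. Hence balanced functions exist, and two of them differ by a factor $e^\varphi$ with $\partial_r\varphi=0$ on $\partial M$. Since $B$ is $-2\sqrt{1+f}$ times the second fundamental form of $\partial M$ in $(M,\bar g)$, such a change replaces $B$ by $e^\varphi B$. We fix a balanced $r$ and measure $B$ with $h_0$. The conditions in Theorems A and B do not depend on this choice; for Theorem A, this follows from Lemma \ref{lem:slope}.

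\begin{defn}
A \emph{slope of rank $k\ge0$} for $g$ is a smooth map $\nu:\partial M\to\R^k$ such that
\[
|\nu|^2=f,\qquad B=\sum_{a=1}^k\nu_aA_a
\]
for some smooth symmetric $2$-tensors $A_a$. The least rank of a slope is denoted by $k(g)$.
\end{defn}

\begin{lem}\label{lem:slope}
The metric $g$ has a slope if and only if condition (2) of Theorem A holds.
\end{lem}

\begin{proof}
After multiplying $\nu$ by $\sqrt{-\kappa}$, we may replace $f$ by $1+\kappa$ in the definition. Embed $S^2T^*\partial M$ isometrically in a trivial bundle, so that $B$ becomes a vector-valued function. If $1+\kappa-c|B|^2=|\mu|^2$, take $\nu=(\mu,\sqrt c\,B)$. Conversely, if $1+\kappa=|\nu|^2$ and $B=A\nu$, then for small $c$ we have $1+\kappa-c|B|^2=|(I-cA^*A)^{1/2}\nu|^2$, and the square root is smooth.
\end{proof}

If $\kappa\equiv-1$, geodesic boundary defining functions are balanced. By \S4.1 of \cite{U2}, $B\equiv0$ is then equivalent to $|\mathrm{Ric}\,g+(m-1)g|_g=O(r^2)$. So $k(g)=0$ exactly for the asymptotically hyperbolic metrics which are Poincar\'e--Einstein to second order.

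\section{p-embeddings and free maps}

The image of a $C^1$ p-embedding into $\HH^{N+1}$, $N\ge m$, omits a point at infinity. We therefore work in the half-space model. An isometric p-embedding is then an injective map $u=(x,y):M\to[0,\infty)\times\R^N$, with $x^{-1}(0)=\partial M$ and $dx\ne0$ along $\partial M$, such that
\begin{equation}\label{eq:iso}
dx^2+|dy|^2=x^2g.
\end{equation}
This equation makes $u$ an immersion up to the boundary.

A map is \emph{free} if its first and second partial derivatives are linearly independent at each point. A tensor is \emph{primitive} if it has the form $a^4(dp^1)^2$ in a coordinate ball $U$, with $a\in C_c^\infty(U)$, and vanishes elsewhere. We use the following results of G\"unther \cite{G1,G2,G3}; see also \cite{Z}.

\begin{thm}[G\"unther]\label{thm:G}
Let $\Sigma$ be a closed manifold of dimension at most $m$, and let $q=q_m$.
\begin{enumerate}
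\item[(a)] Every metric on $\Sigma$ is induced by a free embedding into any prescribed ball of $\R^q$.
\item[(b)] Let $w:\Sigma\to\R^q$ be a free embedding and $E$ a primitive tensor in $U$. Then $|dw|^2+E$ is induced by a free embedding which equals $w$ outside $U$ and is arbitrarily $C^0$-close to $w$.
\item[(c)] If $w:\Sigma\to\R^q$ is free, all smooth metrics sufficiently $C^3$-close to $|dw|^2$ are induced by smooth maps in any prescribed $C^2$-neighborhood of $w$.
\end{enumerate}
\end{thm}

We need a version of (c) for maps that degenerate along $\partial M$. Fix any collar, with coordinates $(r,p^i)$, and write $s=r^2/2$, so that $\partial_s=r^{-1}\partial_r$. Let $M_s$ denote $M$ with the smooth structure given near the boundary by $(s,p^i)$.

\begin{defn}
A \emph{cusp embedding} is a smooth injective map $y:M\to\R^{q_m}$, free in the interior, such that along $\partial M$ we have $\partial_ry=0$ and the vectors
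\begin{equation}\label{eq:frame}
\partial_iy,\quad\partial_i\partial_jy\ (i\le j),\quad\partial_sy,\quad\partial_i\partial_sy,\quad\partial_r\partial_sy
\end{equation}
are linearly independent.
\end{defn}

A cusp embedding is a $C^1$ embedding of $M_s$. It follows that $y+r^4v$ is again a cusp embedding when $v$ is smooth and $C^2$-small.

Suppose that a smooth map satisfies the conditions along $\partial M$ and is injective on $\partial M$. Then it is a cusp embedding on a smaller collar. Since $q_m\ge m(m+5)/2$, Thom's transversality theorem makes it a cusp embedding of $M$ after an arbitrarily small perturbation, supported in a fixed compact subset of the interior. We refer to this as \emph{general position}.

\begin{lem}\label{lem:pert}
Let $y$ be a cusp embedding, and let $E$ be a smooth symmetric $2$-tensor with sufficiently small $C^3$ norm. Then $|dy|^2+r^6E$ is induced by a cusp embedding $y+r^4v$, with $v$ smooth.
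\end{lem}

\begin{proof}
We follow G\"unther's fixed point argument with the weight $a=r^4$, working on a torus as in \cite{Y}. Embed $M$ in a flat torus $\mathbb T$. Let $\nabla$ be the induced connection on $M$, and $\Ds$ its symmetrization on $1$-forms. For $v:\mathbb T\to\R^{q_m}$, with subscripts denoting derivatives,
\[
(1-\Delta)(v_i\cdot v_j)=-\partial_i(\Delta v\cdot v_j)-\partial_j(\Delta v\cdot v_i)+v_i\cdot v_j+2\Delta v\cdot v_{ij}-2\sum_lv_{il}\cdot v_{jl}.
\]
Apply $(1-\Delta)^{-1}$ and restrict to $M$. By the Schauder estimates, there is a bounded, translation-invariant quadratic map $\mathcal Q$ between spaces of vector-valued $C^{2,1/2}$ functions on $\mathbb T$ such that
\[
|dv|^2=\Ds\sigma+\tau\quad\text{on }M,
\]
where $\sigma$, $\tau$ and $|v|^2$ are linear in $\mathcal Q(v)$, with smooth coefficients. By the Leibniz rule,
\[
|d(av)|^2=\Ds(a\sigma')+a\tau',\qquad\sigma'=a\sigma+|v|^2da,\qquad\tau'=a\tau-2\,da\,\sigma-|v|^2\nabla^2a.
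\]
The coefficients of $\sigma'$ and $\tau'$ are divisible by $r^2$.

In the interior, let $\mathcal I(\sigma,\tau)$ be the shortest vector $V$ with $V\cdot dy=\sigma$ and $V\cdot\nabla^2y=\tau$. Then
\[
dy\cdot d\big(a\,\mathcal I(\sigma,\tau)\big)=\Ds(a\sigma)-a\tau.
\]
After multiplication by $r^2$, each vector in \eqref{eq:frame} is a smooth combination of first and second derivatives of $y$. As these vectors are independent up to the boundary, $r^2\mathcal I$ is smooth on $M$. By the last two displays, it suffices to solve
\[
v=-\tfrac12\mathcal I(0,r^2E)+\tfrac12\mathcal I(-\sigma',\tau')=:v_0+\Lambda\mathcal Q(v).
\]
Here $v_0$ and the matrix $\Lambda$ are smooth on $M$, and $\Lambda$ does not depend on $E$. Extend both smoothly to $\mathbb T$, keeping $v_0$ small in $C^3$. The contraction principle gives a unique small solution $v\in C^{2,1/2}(\mathbb T)$, depending smoothly on $(v_0,\Lambda)$. The translates of $v$ solve the equation with translated data, and these data depend smoothly on the translation. Hence $v$ is smooth.
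\end{proof}

Call a tensor \emph{flat} if it vanishes to infinite order along $\partial M$. A flat tensor multiplied by a cutoff $\chi(r/\delta)$, supported in $r\le\delta$, has the form $r^6E$ with $E\to0$ in $C^3$ as $\delta\to0$. We shall apply the lemma in this way.

\section{The main theorem}

By Lemma \ref{lem:slope}, Theorem A follows from Propositions \ref{prop:nec}, \ref{prop:red} and \ref{prop:cusp} below.

\subsection{Necessity}

\begin{prop}\label{prop:nec}
If $(M,g)$ has a smooth isometric p-embedding into $\HH^{N+1}$, $N\ge m$, then $g$ has a slope of rank $N$.
\end{prop}

\begin{proof}
In the collar \eqref{eq:normal}, expand $x=x_1r+x_2r^2+\cdots$ and $y=y_0+y_1r+y_2r^2+\cdots$, where $x_1>0$. The $dr^2$ component of \eqref{eq:iso} gives, at orders zero and one,
\[
|y_1|^2=x_1^2f,\qquad x_1x_2=x_1x_2f-2y_1\cdot y_2.
\]
So $f$, and then $x_2$, lie in the ideal of $C^\infty(\partial M)$ generated by the components of $y_1$. The mixed component gives $y_1\cdot dy_0=0$, whence $dy_1\cdot dy_0=-y_1\cdot\nabla^2y_0$ on $\partial M$. At order one, the tangential component now reads
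\[
x_1^2B=-2y_1\cdot\nabla^2y_0-2x_1x_2h_0.
\]
Therefore $\nu=y_1/x_1$ is a slope.
\end{proof}

\subsection{Sufficiency}

We reduce the problem to the following class of tensors. The positivity of the cubic terms will allow us to join a solution near the boundary to a short map in the interior.

\begin{defn}
A \emph{cusp metric} is a smooth symmetric $2$-tensor $G$ on $M$, positive-definite in the interior, which in some collar has the form
\[
G=\big(P_2r^2+P_3r^3+O(r^4)\big)dr^2+\gamma(r),\qquad\gamma(r)=\gamma_0+\gamma_2r^2+\gamma_3r^3+O(r^4).
\]
Here $P_2,P_3$ are positive functions, $\gamma(r)$ is a family of tensors on $\partial M$, and $\gamma_0,\gamma_3$ are positive-definite.
\end{defn}

\begin{prop}\label{prop:red}
Suppose that $g$ has a slope of rank $k$. Then there are a boundary defining function $x$ and smooth maps $z:M\to\R^k$ and $Y:M\to\mathbb C^J$, with $J\le2m^2$, such that
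\[
G=x^2g-dx^2-|dz|^2-|dY|^2
\]
is a cusp metric. If $B\equiv0$, one can take $J=0$.
\end{prop}

\begin{proof}
Choose a smooth $Q:[0,\infty)\to[0,1]$ with $Q(t)=t^2-t^3$ near $0$, $Q>0$ for $t>0$, and $Q=1$ for $t\ge1$. Put
\[
\varphi(t)=-\int_0^tQ(\tau)\frac{d\tau}\tau,\qquad t=\frac r\varepsilon,\qquad x=re^{\varphi(t)}.
\]
Then $x$ is constant for $r\ge\varepsilon$, and we extend it by this constant. In the collar,
\begin{equation}\label{eq:G0}
x^2g-dx^2=e^{2\varphi}\big[(W-1+Q(2-Q))\,dr^2+h(r)\big].
\end{equation}
Fix smooth functions $\chi,\zeta$ supported in $[0,1)$. We require $0\le\chi\le1$, with $\chi=1$ near $0$, and $\zeta(0)=0$, $|\zeta'|\le e^\varphi$, with $\zeta'=e^\varphi$ near $0$.

Take an immersion $\iota:\partial M\to\R^{2m-2}$, and let $\phi_1,\dots,\phi_J$ be small multiples of the functions $\iota_a+\iota_b$, $a\le b$. The tensors $d\phi_j^2$ span $S^2T^*\partial M$, and we may assume $\sum d\phi_j^2\le\frac12e^{2\varphi(1)}h_0$. If $\nu$ is the given slope, then
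\[
B=2\sum_j\beta_j\,d\phi_j^2,\qquad\beta=L\nu,
\]
for a smooth matrix $L$. (If $B\equiv0$, we omit the $\phi_j$.) For small $\varepsilon$, the map $\mu=(I-\varepsilon^4L^*L)^{1/2}\nu$ is smooth, with derivatives bounded uniformly in $\varepsilon$, and $|\mu|^2+\varepsilon^4|\beta|^2=f$. Define
\[
z=\varepsilon\zeta(t)\mu,\qquad Y_j=\varepsilon^2b_j\,e^{i\phi_j/\varepsilon^2},\qquad b_j=\chi(t)(1+r\beta_j).
\]
For $r\ge\varepsilon$ we have $G=x^2g$. For $r\le\varepsilon$, writing $d'$ for the differential along $\partial M$, we have $G=P\,dr^2+2\,dr\,\omega+\gamma$, where
\begin{align*}
P&=e^{2\varphi}\big(Q(2-Q)+W-1-f\big)+(e^{2\varphi}-\zeta'^2)|\mu|^2+\varepsilon^4\big(e^{2\varphi}|\beta|^2-|\partial_rb|^2\big),\\
\omega&=-\varepsilon\zeta\zeta'\,\mu\cdot d\mu-\varepsilon^4\,\partial_rb\cdot d'b,\\
\gamma&=e^{2\varphi}h(r)-\sum b_j^2\,d\phi_j^2-\varepsilon^2\zeta^2|d\mu|^2-\varepsilon^4|d'b|^2.
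\end{align*}
The last term of $P$ is $O(r^2)$ uniformly in $\varepsilon$: it equals $\varepsilon^4(e^{2\varphi}-1)|\beta|^2$ for $t$ near $0$, and is $O(\varepsilon^2)$ elsewhere. Thus, with constants independent of $\varepsilon$,
\[
P\ge(c\varepsilon^{-2}-C)r^2,\qquad|\omega|\le Cr,\qquad\gamma\ge ch_0.
\]
So $G$ is positive-definite in the interior when $\varepsilon$ is small.

We now compute the Taylor coefficients in $r$, using $e^{2\varphi}=1-t^2+\frac23t^3+O(t^4)$. We find $P_0=P_1=0$, $\gamma_0=h_0-\sum d\phi_j^2$, $\gamma_1=B-2\sum\beta_jd\phi_j^2=0$, and
\begin{equation}\label{eq:coef}
\begin{aligned}
P_2&=2\varepsilon^{-2}+O(1),&\qquad P_3&=-2\varepsilon^{-3}+O(1),\\
\gamma_2&=-\varepsilon^{-2}h_0+O(1),&\gamma_3&=\tfrac23\varepsilon^{-3}h_0+O(\varepsilon^{-2}).
\end{aligned}
\end{equation}
Moreover, $\omega=-\frac12r\,df$ modulo $r^3$.

Pass to the collar given by the flow of $\partial_r-\gamma^{-1}\omega$. This removes the mixed term, and replaces $P$ and $\gamma$ by the pull-backs of $P-|\omega|_\gamma^2$ and $\gamma$ under a family of diffeomorphisms of $\partial M$. The Taylor series of this family has no terms in $r$ or $r^3$, and its $r^2$ term is independent of $\varepsilon$. Hence, up to order three, only $P_2$ and $\gamma_2$ change, and \eqref{eq:coef} remains valid.

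Finally, take $(r^2-\tau r^3)^{1/2}$ as the collar coordinate, with $\tau=1/(2\varepsilon)$. The coefficients of order at most two are unchanged, and the cubic ones become
\[
P_3+3\tau P_2=\varepsilon^{-3}+O(\varepsilon^{-1}),\qquad\gamma_3+\tau\gamma_2=\tfrac16\varepsilon^{-3}h_0+O(\varepsilon^{-2}).
\]
Both are positive for small $\varepsilon$.
\end{proof}

\begin{prop}\label{prop:cusp}
Every cusp metric $G$ is induced by a smooth injective map $y:M\to\R^{q_m}$.
\end{prop}

\begin{proof}
\emph{Step 1: a short map.} Near the boundary, $P_2\,ds^2+\gamma_0+2s\gamma_2$ is a smooth metric on $M_s$. Patching it with $G/2$, we obtain a metric $G'$ on $M_s$ such that $D=G-G'$ is positive-definite in the interior. Near $\partial M$, the tensor $D$ has no mixed term, and
\[
D=r^3(P_3\,dr^2+\gamma_3)+O(r^4).
\]
Extend $G'$ to the double of $M_s$. Theorem \ref{thm:G}(a) gives a free embedding $w=w_0+sw_1+s^2w_2+\cdots$ of $M_s$ into $\R^{q_m}$, with $|dw|^2=G'$.

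\emph{Step 2: a solution near the boundary.} Say that a tensor has \emph{order $j$} if its $dr^2$ and tangential components are $O(r^j)$ and its mixed component is $O(r^{j-1})$. Thus $G-|dw|^2$ has order $3$. Let $y=w+O(r^3)$, $j\ge3$ and $v:\partial M\to\R^{q_m}$. Modulo order $j+1$, adding $r^jv$ to $y$ changes $|dy|^2$ by
\[
2jr^j(v\cdot w_1)\,dr^2+2jr^{j-1}dr\,(v\cdot dw_0)+2r^j\big(\Ds(v\cdot dw_0)-v\cdot\nabla^2w_0\big).
\]
Since $w$ is free, we can prescribe $v\cdot w_1$, $v\cdot dw_0$ and $v\cdot\nabla^2w_0$ arbitrarily. So an error of order $j$ can be improved to order $j+1$.

When $j=3$, add to $v$ a large multiple of the component of $w_2$ orthogonal to $\partial_iw_0$, $\partial_i\partial_lw_0$, $w_1$ and $\partial_iw_1$. This component vanishes nowhere. The prescribed products are unaffected, and the vectors \eqref{eq:frame} become independent, because $\partial_r\partial_sy=3v$ on $\partial M$.

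Borel's Lemma and general position now give a cusp embedding with flat error. By Lemma \ref{lem:pert}, there is then a cusp embedding $y_1=w+V$, with $V=O(r^3)$, which induces $G$ near $\partial M$.

\emph{Step 3: joining the two maps.} Near $\partial M$ we have $D=2\,dw\cdot dV+|dV|^2$. The $dr^2$ and mixed components give $2w_1\cdot\partial_rV=P_3r^2+O(r^3)$ and $\partial_iw_0\cdot\partial_rV=O(r^4)$. Hence
\begin{equation}\label{eq:V}
V\cdot w_1=\tfrac16P_3r^3+O(r^4),\qquad V\cdot\partial_iw_0=O(r^5).
\end{equation}
Let $\chi_0(t)$ be smooth and nondecreasing, equal to $e^{-1/t}$ near $0$ and to $1$ for $t\ge1$. Put $\chi(r)=\chi_0(r/\delta)$, so that $0\le r^2\chi'\le C\delta\chi$. Define $y_2=w+(1-\chi)V$. Then
\[
dy_2=\Theta-\chi'V\,dr,\qquad\Theta=\chi\,dw+(1-\chi)\,dy_1,
\]
and $|\Theta|^2\le G-\chi D$ by convexity. By \eqref{eq:V}, $V\cdot\Theta(\partial_r)\ge cr^4$ and $V\cdot\Theta(\partial_i)=O(r^5)$. So for $r\le\delta$, with constants independent of $\delta$,
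\begin{align*}
G-|dy_2|^2&\ge\chi D+2\chi'\,dr\,(V\cdot\Theta)-\chi'^2|V|^2dr^2\\
&\ge c\chi r^3(dr^2+\gamma_0)+\chi'r^4(c-Cr^2\chi')\,dr^2-C\chi'r^6\gamma_0.
\end{align*}
For small $\delta$, the tensor $D_2=G-|dy_2|^2$ is therefore positive-definite in the whole interior. It is flat, because $y_2-y_1$ is. By general position, we may assume in addition that $y_2$ is a cusp embedding.

\emph{Step 4: removing the error.} Let $\eta$ be a cutoff which vanishes near $\partial M$ and equals $1$ outside a sufficiently thin collar. Applying Lemma \ref{lem:pert} to $(1-\eta^4)D_2$, we obtain a cusp embedding $y_3$ with $G-|dy_3|^2=\eta^4D_2$.

Near each interior point, $D_2$ is a combination of squares of constant-coefficient $1$-forms, with smooth positive coefficients. Using a partition of unity by fourth powers, we write $\eta^4D_2$ as a finite sum of primitive tensors, in balls contained in some set $\{r>2\delta'\}$. By transversality, the restriction of $y_3$ to $\{r\ge\delta'\}$ extends to a free embedding of the double of $M$. Apply Theorem \ref{thm:G}(b) once for each summand, and keep $y_3$ on $\{r\le2\delta'\}$.

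The resulting map $y$ induces $G$, and is injective on both $\{r\ge\delta'\}$ and $\{r\le2\delta'\}$. If the modifications are $C^0$-small, the images of $\{r\le\delta'\}$ and $\{r\ge2\delta'\}$ remain disjoint. Thus $y$ is injective.
\end{proof}

The map $(x,y,z,Y)$ is injective and satisfies \eqref{eq:iso}, with $N=q_m+k+2J$. This completes the proof of Theorem A.

\subsection{Consequences}

Under a nondegeneracy assumption, which includes the cases of \cite{U1} and \cite{U2}, the criterion is pointwise.

\begin{cor}
Suppose that $\kappa\ge-1$, and that $Z$ is a finite disjoint union of closed submanifolds along which the Hessian of $\kappa$ is nondegenerate in the normal directions. Then a smooth isometric p-embedding exists if and only if $B$ vanishes at every point of $Z$.
\end{cor}

\begin{proof}
A slope vanishes on $Z$, which gives necessity. Conversely, near a point of $Z$ the Morse--Bott Lemma gives $f=|\nu|^2$, where the $\nu_a$ are coordinates defining $Z$. Since $B$ vanishes on $Z$, $\nu$ is a local slope. Away from $Z$, $\sqrt f$ is a local slope. Finitely many local slopes $\nu^i$ combine into the slope $(\chi_i\nu^i)_i$, where the $\chi_i$ are cutoffs with $\sum\chi_i^2=1$.
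\end{proof}

\begin{cor}\label{cor:ex}
Let $M$ be a compact manifold with nonempty boundary, of dimension $m\ge4$. Among the conformally compact metrics on $M$ with $\kappa\ge-1$ and $B\equiv0$, some have no smooth isometric p-embedding. For those that have one, the least $N$ is unbounded.
\end{cor}

\begin{proof}
Let $\theta:\partial M\to\R^3$ be smooth and submersive at one of its zeros, and let $F$ be a nonnegative ternary form. Take $g=r^{-2}((1+F\circ\theta)dr^2+h_0)$ near $\partial M$. Comparing lowest-order Taylor terms, we see that $f=F\circ\theta$ is a sum of $k$ smooth squares if and only if $F$ is a sum of $k$ squares of forms. Motzkin's form \cite{M} is nonnegative and is not a sum of squares. By \cite{CDLR}, there are sums of squares in $\R[X,Y]$ which require arbitrarily many squares, and their homogenizations give the second claim.
\end{proof}

\section{H\"older regularity at infinity}

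We now prove Theorem B. Fix $\alpha\in[\frac12,1]$. In condition (3) we may replace $1+\kappa$ by $f$. Recall that a smooth function $f\ge0$ on a closed manifold satisfies $|df|\le C\sqrt f$, so that $\sqrt f$ is Lipschitz.

\subsection{Necessity}

\begin{prop}
If $(M,g)$ has a $C^{1,\alpha}$ isometric p-embedding $u=(x,y)$, then condition (3) of Theorem B holds.
\end{prop}

\begin{proof}
The function $\Omega=x/r$ is positive and $\alpha$-H\"older, and $|du|^2=\Omega^2(W\,dr^2+h(r))$. On $\partial M$ this gives $|y_r|^2=\Omega^2f$, so $f\ge0$.

Fix $p\in\partial M$ and a small $l>0$ with $f(p)\le l^{2\alpha}$. It suffices to show that $|B(p)|\le Cl^{2\alpha-1}$, with $C$ independent of $p$ and $l$. After a dilation we may assume $\Omega(p)=1$. Take an $h_0$-geodesic through $p$, with arclength parameter $\theta$, and restrict $u$ to the rectangle $0\le r\le l$, $|\theta|\le l$. Put
\[
b=B_p(\partial_\theta,\partial_\theta),\qquad e=u_\theta(0,0),\qquad\xi=e\cdot u.
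\]
On the rectangle, $W=1+O(l^{2\alpha})$ and $h(\partial_\theta,\partial_\theta)=1+br+O(l^2)$. The vectors $u_r$ and $u_\theta$ differ by $O(l^\alpha)$ from the orthonormal vectors $(1,0)$ and $e$. The three components of the isometry equation therefore give
\[
x_r=\Omega+O(l^{2\alpha}),\qquad\xi_\theta=\Omega+\tfrac12br+O(l^{2\alpha}),\qquad\xi_r=-x_\theta+O(l^{2\alpha}).
\]

From now on let $l/2\le r\le l$. The first equation says that $r\Omega_r=O(l^{2\alpha})$, so $\Omega(r,\theta)=\Omega(l,\theta)+O(l^{2\alpha})$. Choose $\phi\in C_c^\infty(-l,l)$ with $\int\phi=1$ and $\int|\phi^{(j)}|\le Cl^{-j}$ for $j\le2$. Put $F(r)=\int\xi_\theta\phi\,d\theta$. The second equation gives
\[
F(r)=c_0+\tfrac12br+O(l^{2\alpha}),
\]
and the third gives
\[
F'(r)=-\int\xi_r\phi'=-\int x\phi''+O(l^{2\alpha-1})=c_1r+O(l^{2\alpha-1}),
\]
with $c_0,c_1$ independent of $r$. Integrating and comparing, we find a quadratic polynomial with linear coefficient $b/2$ which is $O(l^{2\alpha})$ on $[l/2,l]$. Hence $|b|\,l\le Cl^{2\alpha}$.
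\end{proof}

\subsection{Sufficiency}

Assume condition (3). Enlarge $M$ to $M'$ by attaching a thin closed collar where $r\le0$, and extend $W$ and $h$ smoothly. Extend $f$ to a smooth nonnegative function which is independent of $r$ near $\partial M$. Define $\ell>0$ on $M'\setminus Z$ by
\begin{equation}\label{eq:ell}
f\ell^{-2\alpha}+r^2\ell^{-2}=1,
\end{equation}
and put $\ell=0$ on $Z$. Then $\ell$ is comparable to $|r|+f^{1/(2\alpha)}$. Let $S^a$ be the space of smooth tensors $T$ on $M'\setminus Z$ with $|\nabla^jT|\le C_j\ell^{a-j}$ for all $j$, measured with $\bar g$.

Since $f\le\ell^{2\alpha}$, $|df|\le C\ell^\alpha$ and $|B|\le C\ell^{2\alpha-1}$, we have near $\partial M$
\begin{equation}\label{eq:symbols}
f,\ rB,\ r^2\in S^{2\alpha}.
\end{equation}
We also have $\ell\in S^1$. Indeed, at a point where $\ell=l$, dilate the coordinates by $1/l$. Then $f/l^{2\alpha}$ and $r^2/l^2$ have uniformly bounded derivatives at that point, and $\ell/l$ is a fixed smooth function of them by \eqref{eq:ell}. In particular, $\ell$ is Lipschitz. Differentiating \eqref{eq:ell} gives $r\ell_r/\ell\ge r^2/\ell^2$ near $\partial M$, so
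\begin{equation}\label{eq:ellr}
r\partial_r(\ell^{2\alpha})\ge\ell^{2\alpha}-f\ge0.
\end{equation}

If $|T|\le C\ell^\alpha$ and $|\nabla T|\le C\ell^{\alpha-1}$, then $T$, extended by zero, is $\alpha$-H\"older. To see this, use the second bound for pairs of points whose distance is small compared with $\ell$, and the first bound for other pairs. Consequently, a function whose derivatives of order $j\le2$ are $O(\ell^{1+\alpha-j})$ is of class $C^{1,\alpha}$.

The next lemma is a quantitative form of Nash's reduction of open manifolds to spheres \cite{N2}.

\begin{lem}\label{lem:W}
Let $R\in S^{2\alpha}$ be a symmetric $2$-tensor with $R\ge c\ell^{2\alpha}\bar g$, where $c>0$. Then $R=|dz|^2$ on $M\setminus Z$ for a $C^{1,\alpha}$ map $z$ from $M$ to a Euclidean space. The map $z$ vanishes exactly on $Z$, and is smooth and injective on $M\setminus Z$.
\end{lem}

\begin{proof}
Let $\iota$ be a smooth embedding of $M'$ into a Euclidean space. A small multiple $z_0$ of $\ell^2(1,\iota)$ lies in $S^2$, vanishes exactly on $Z$, and is injective elsewhere. Since $R-|dz_0|^2$ satisfies the same hypotheses as $R$, it is enough to find a map with the required regularity which induces $R$ and vanishes on $Z$.

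As $\ell$ is Lipschitz, $M\setminus Z$ has a Whitney covering by balls $U_i$ with centers $p_i$ and radii $l_i$, where $l_i$ is a fixed small multiple of $\ell(p_i)$. The tripled balls are locally finite in $M'\setminus Z$, and split into finitely many families of disjoint balls. Choose $\chi_i\ge0$ supported in the doubled balls, with $|\nabla^j\chi_i|\le C_jl_i^{-j}$ and $\sum\chi_i=1$ on $M\setminus Z$.

Let $\Sigma\subset\R^{m+1}$ be a round sphere through the origin. Fix a smooth map $\Psi:\R^m\to\Sigma$ which vanishes outside the open ball of radius $3$, and maps that ball diffeomorphically onto $\Sigma\setminus\{0\}$. Put $\Psi_i=\Psi(l_i^{-1}\exp_{p_i}^{-1})$, extended by zero. For small $\eta>0$, the tensor
\[
R'=R-\eta\sum l_i^{2+2\alpha}|d\Psi_i|^2
\]
is nonnegative and lies in $S^{2\alpha}$. Hence
\[
l_i^{-2-2\alpha}\chi_iR'+\eta|d\Psi_i|^2=\Psi_i^*\sigma_i
\]
for metrics $\sigma_i$ on $\Sigma$ which are uniformly positive and bounded in every $C^j$. They lie in a compact set of smooth metrics. By Theorem \ref{thm:G}(a) and (c), they are induced by smooth maps $w_i:\Sigma\to\R^{q_m}$, uniformly bounded in $C^2$, with $w_i(0)=0$.

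For each family of disjoint balls, form the sum $\sum l_i^{1+\alpha}\,w_i\circ\Psi_i$. Its derivatives of order $j\le2$ are $O(\ell^{1+\alpha-j})$. Together, these finitely many maps induce $\sum l_i^{2+2\alpha}\Psi_i^*\sigma_i=R$.
\end{proof}

To produce such a remainder, we use the following model.

\begin{lem}\label{lem:model}
There is a $C^{1,\alpha}$ map $\Gamma(t,\theta)$ from $[0,\infty)\times[-1,1]$ to a Euclidean space, smooth for $t>0$ and zero for $t\ge1$, such that $\Gamma(0,\cdot)$ is injective and, for $0<t\le1$ and all $j\ge0$,
\[
1-|\Gamma_\theta|^2\ge ct^{2\alpha},\qquad\big|\partial^j(|d\Gamma|^2-d\theta^2)\big|\le C_jt^{2\alpha-j},\qquad|\partial^j\Gamma_t|\le C_jt^{\alpha-j}.
\]
\end{lem}

\begin{proof}
By Assouad's theorem \cite{A}, there is a map $T$ from $[-2,2]$ to a Euclidean space such that $|T(\theta)-T(\theta')|$ is comparable to $|\theta-\theta'|^\alpha$; for $\alpha=1$ this is trivial. Composing with a diffeomorphism onto an open hemisphere, we may assume that $|T|=1$ and that the first component of $T$ is positive. A primitive $\gamma$ of $T$ is then injective.

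Let $\phi\ge0$ be smooth and even, supported in $(-1,1)$, with integral $1$. Set $\Gamma=\int\gamma(\theta+t\sigma)\phi(\sigma)\,d\sigma$ for $t\le1$. With $T_\sigma=T(\theta+t\sigma)$, we have
\[
d\Gamma=\int T_\sigma\,(d\theta+\sigma\,dt)\,\phi(\sigma)\,d\sigma,
\]
so $\Gamma\in C^{1,\alpha}$. Since $T_\sigma\cdot T_{\sigma'}=1-\frac12|T_\sigma-T_{\sigma'}|^2$,
\[
|d\Gamma|^2=d\theta^2-\frac12\iint|T_\sigma-T_{\sigma'}|^2(d\theta+\sigma\,dt)(d\theta+\sigma'dt)\,\phi(\sigma)\phi(\sigma')\,d\sigma\,d\sigma'.
\]
In the formula for $\Gamma_t$ we may subtract any constant from $T$, because $\int\sigma\phi=0$. This gives the estimates without derivatives. If we use $\theta+t\sigma$ and $\theta+t\sigma'$ as variables of integration, each derivative falls on the kernel and costs a factor $t^{-1}$. Finally, multiply $\Gamma$ by a cutoff $\chi(t)\in[0,1]$, equal to $1$ near $0$ and supported in $[0,1)$. This preserves all the estimates.
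\end{proof}

\begin{proof}[Proof of Theorem B]
It remains to show that (3) implies (2). Let $x_0$ be the function in \eqref{eq:G0}, for a fixed small $\varepsilon$, and let $G_0=x_0^2g-dx_0^2$. The same formulas define them on $M'$, if the added collar is thin. For $|r|\le\varepsilon$ we have $W-1+Q(2-Q)\ge f+r^2$, so $G_0$ is positive-definite off $Z$. By \eqref{eq:symbols}, $G_0-h_0\in S^{2\alpha}$ near $Z$.

Put $x=x_0e^{-\psi}$, where $\psi=\eta\ell^{2\alpha}$ and $0<\eta\le\frac12$. Then $x-x_0\in S^{1+2\alpha}$, so $x$ is a $C^{1,\alpha}$ boundary defining function. Moreover,
\[
G:=x^2g-dx^2=e^{-2\psi}\big(G_0+2x_0\,dx_0\,d\psi-x_0^2\,d\psi^2\big),
\]
and $G-h_0\in S^{2\alpha}$ near $Z$. On a neighborhood of $Z$ independent of $\eta$, \eqref{eq:ellr} gives
\[
e^{2\psi}G(\partial_r,\partial_r)\ge\tfrac12f+\eta(\ell^{2\alpha}-f)-C\eta^2\ell^{4\alpha}\ge\tfrac12\eta\ell^{2\alpha}.
\]
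There the mixed component of $G$ is $O(\eta\ell^{2\alpha})$, and the tangential component is at least $h_0/2$. So $G$ is positive-definite off $Z$ on a neighborhood of $Z$ independent of $\eta$. Outside this neighborhood, $G\to G_0$ as $\eta\to0$. Fix $\eta$ so small that $G>0$ on $M'\setminus Z$. By the Cauchy--Schwarz inequality, near $Z$ we have
\begin{equation}\label{eq:lower1}
G-h_0\ge\ell^{2\alpha}(c\,dr^2-Ch_0).
\end{equation}

Let $w=(w_j)$ be an isometric embedding of $(\partial M,h_0)$ into the ball of radius $\delta\le1$ about $0$ in $\R^{q_m}$. For large $\lambda$, define
\[
Y_j=\delta\,\Gamma(\lambda\ell,w_j/\delta),\qquad\text{so that}\qquad dY_j=\Gamma_\theta\,dw_j+\delta\lambda\,\Gamma_t\,d\ell,
\]
and extend $Y$ by zero outside $\{\lambda\ell\le1\}$. The first term of $dY_j$ is $\alpha$-H\"older and the second lies in $S^\alpha$. Thus $Y$ is of class $C^{1,\alpha}$. It is smooth off $Z$ and injective on $Z$.

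Since $\sum dw_j^2=h_0$, Lemma \ref{lem:model} shows that on $\{\lambda\ell\le1\}$ we have $h_0-|dY|^2\in S^{2\alpha}$ and
\begin{equation}\label{eq:lower2}
h_0-|dY|^2\ge\ell^{2\alpha}\big(c\lambda^{2\alpha}h_0-C_\lambda\delta\,\bar g\big).
\end{equation}
The constant $C_\lambda$ does not depend on $\delta$ or $w$, because $|dw_j|_{h_0}\le1$. Choose first $\lambda$ large and then $\delta$ small. Adding \eqref{eq:lower1} and \eqref{eq:lower2}, we find that $R=G-|dY|^2$ satisfies $R\ge c\ell^{2\alpha}\bar g$ on $\{\lambda\ell\le1\}$. On the compact set $\{\lambda\ell\ge1\}$ we have $R=G>0$. So Lemma \ref{lem:W} applies to $R$, and gives a map $z$.

The map $u=(x,Y,z)$ is of class $C^{1,\alpha}$ and smooth off $Z$. It satisfies \eqref{eq:iso} off $Z$, and hence everywhere by continuity. The component $Y$ separates the points of $Z$, and $z$ separates all other pairs of points. Therefore $u$ is an isometric p-embedding.
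\end{proof}

\end{document}
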